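\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumerate}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{exm}[equation]{Example}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Fsf}{\mathsf F}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Point counts modulo a single prime]{Point counts of Calabi--Yau pencils\\ modulo a single prime}
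\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that two maximally degenerate Calabi--Yau pencils have congruent point counts modulo one prime $p$, at more than $Cp^{1-\delta}$ parameters in $\F_p$. We prove that their Picard--Fuchs equations then agree up to a quadratic twist, and that after this twist their zeta functions have a common factor in almost every characteristic. More generally, the point counts modulo $p$ of several pencils are algebraically independent as functions on $\F_p$, unless the periods satisfy a monomial relation. As an application, we obtain the converse of a theorem of Doran, Kelly, Salerno, Sperber, Voight and Whitcher: invertible pencils with congruent point counts have the same dual weights.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

In a pencil of Calabi--Yau varieties $X_\psi$, the residue of $\#X_\psi(\F_p)$ modulo $p$ is computed by a solution modulo $p$ of the Picard--Fuchs equation \cite{Kat72}. Pencils with the same equation should therefore be arithmetically related, even when they look very different. This expectation underlies arithmetic mirror symmetry, beginning with the work of Candelas--de la Ossa--Rodriguez-Villegas \cite{CDRV} and Wan \cite{Wan}.

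Doran, Kelly, Salerno, Sperber, Voight and Whitcher \cite{DKSSVW} confirmed it for invertible pencils. They showed that two such pencils with the same dual weights have a common factor in their zeta functions, congruent point counts, and the same non-ordinary fibers. Related results are due to Miyatani \cite{Miy}, Kloosterman \cite{Klo}, and Salerno--Whitcher \cite{SW}.

These results all derive a congruence from a relation in characteristic zero. We ask whether every congruence arises in this way, and how much arithmetic data is needed to detect the relation. We show that a small fraction of the point counts over a single large prime field $\F_p$, each known only modulo $p$, is enough.

\subsection{Main theorem}

By a \emph{Calabi--Yau pencil} we mean a smooth projective morphism $f\colon X\to U$ to a dense open subset $U\subseteq\A^1_\Q$ with coordinate $\psi$, whose fibers are geometrically connected of dimension $n\geq1$ and satisfy $h^{n,0}=1$ and $h^{j,0}=0$ for $0<j<n$. Fix a generator $\omega$ of $f_*\Omega^n_{X/U}$. The \emph{Picard--Fuchs equation} is the minimal differential equation of $\omega$ under the Gauss--Manin connection. We write $D_X$ for its order and call its nonzero local solutions \emph{periods}.

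The pencil is \emph{maximally degenerate} if, at some point of $\PP^1(\C)\smallsetminus U(\C)$, the logarithm $N$ of the unipotent part of the monodromy on $H^n$ satisfies $N^n\neq0$. This is the usual hypothesis in mirror symmetry, and every invertible pencil satisfies it.

We fix models over $\Z[1/N_0]$ for some $N_0$ and consider only primes $p\nmid N_0$. Put
\[
h_X(\psi)=(-1)^n\bigl(\#X_\psi(\F_p)-1\bigr)\in\F_p\qquad\text{for }\psi\in U(\F_p).
\]
For $\psi\in U(\F_q)$, let $P_{X_\psi}(T)=\det(1-T\Frob\mid H^n)\in\Z[T]$ be the middle factor of the zeta function. For odd $q$, let $\chi_q$ be the quadratic character of $\F_q^\times$. Constants denoted $C$ depend only on the pencils and their models.

\begin{thm}\label{thm:A}
Let $X$ and $Y$ be maximally degenerate Calabi--Yau pencils over $U$, and let $\delta=1/(2D_X+2D_Y)$. There is a constant $C$ with the following property. Suppose that for one prime $p$,
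\[
\#\{\psi\in U(\F_p):\ \#X_\psi(\F_p)\equiv\#Y_\psi(\F_p)\ (\mathrm{mod}\ p)\}>Cp^{1-\delta}.
\]
Then the fibers of $X$ and $Y$ have the same dimension, $D_X=D_Y$, and there is $g\in\cO(U)^\times$ such that the following hold.
\begin{enumerate}[\upshape(a)]
\item The periods of $Y$ are $\sqrt g$ times the periods of $X$.
\item For every $\F_q$ of characteristic outside a finite set and every $\psi\in U(\F_q)$, the polynomials $P_{X_\psi}(T)$ and $P_{Y_\psi}(\chi_q(g(\psi))T)$ have a common factor in $\Q[T]$ of degree at least $D_X$.
\end{enumerate}
\end{thm}

A congruence is a linear relation between $h_X$ and $h_Y$. Nonlinear relations also occur. If $Y_\psi$ is the Kummer surface of $E_\psi\times E_\psi$, then $h_Y=h_E^2$, reflecting the same identity between periods. The next theorem shows that only monomial identities of this kind can create algebraic dependence.

Say that the periods of $X_1,\dots,X_r$ are \emph{multiplicatively dependent} if $\prod_i\varpi_i^{m_i}$ is an algebraic function for some periods $\varpi_i$ of $X_i$ and some integers $m_i$, not all zero.

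\begin{thm}\label{thm:B}
Let $X_1,\dots,X_r$ be maximally degenerate Calabi--Yau pencils over $U$, and let $\delta=1/(2+2\sum_iD_{X_i})$.
\begin{enumerate}[\upshape(a)]
\item Suppose that the periods are multiplicatively independent. Then for every $p$ and every nonzero $P\in\overline\F_p[\psi,x_1,\dots,x_r]$ of degree $d$,
\[
\#\{\psi\in U(\F_p):\ P(\psi,h_{X_1}(\psi),\dots,h_{X_r}(\psi))=0\}\leq C\,d\,p^{1-\delta}.
\]
\item Suppose that the periods are multiplicatively dependent. Then for all large $p$ there is a nonzero $P$ of degree at most $C$ for which this equation holds at every $\psi\in U(\F_p)$.
\end{enumerate}
\end{thm}

A fiber over $\overline\F_p$ is \emph{non-ordinary} if Frobenius vanishes on $H^n(X_\psi,\cO)$; such fibers are called supersingular in \cite{DKSSVW}. The \emph{monodromy algebra} of a differential equation is the Lie algebra of the Zariski closure of its monodromy group.

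\begin{thm}\label{thm:C}
Let $X$, $Y$ and $\delta$ be as in Theorem~\textup{\ref{thm:A}}. There is a constant $C$ with the following property. Suppose that for one prime $p$, both $X_\psi$ and $Y_\psi$ are non-ordinary for more than $Cp^{1-\delta}$ values $\psi\in U(\overline\F_p)$. Then the joint monodromy algebra of the two Picard--Fuchs equations is smaller than the direct sum of the individual ones. If both individual algebras are full symplectic algebras, then all conclusions of Theorem~\textup{\ref{thm:A}} hold.
\end{thm}

Exact equalities of point counts can be studied with Deligne's equidistribution theorem \cite{Del80}. So can congruences when $n\leq2$, because a congruence modulo $p$ then leaves boundedly many possibilities for the difference of the traces. For $n\geq3$ it leaves about $p^{n/2-1}$ possibilities, and the residue modulo $p$ is too fine for that theorem to see. The residue is governed by a character whose number of branch points can be of order $p$, so the Weil bound over $\F_p$ does not help either. Tsuzuki \cite{Tsu} recovers an irreducible overconvergent $F$-isocrystal on a curve from its part of minimal slope, but this uses the exact unit roots over all finite extensions.

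We use instead the method of Stepanov \cite{Ste,Bom}. Its closest earlier applications are those of Mit'kin \cite{Mit} and Heath-Brown \cite{HB} to truncated logarithms, of Ghosh--Ward \cite{GW} to truncated polylogarithms, and of Corvaja--Zannier \cite{CZ} to greatest common divisors in characteristic $p$. As usual, the difficulty is to show that the auxiliary function is not zero. Our zero estimate starts as Shidlovsky's lemma does (see \cite{BB}), by forming the differential module generated by a relation. We then pass to the stabilizer of this module in the monodromy algebra. The stabilizer has bounded rank, and it contains the $p$-curvature, which lies in the monodromy algebra by an observation of Katz \cite{Kat82}. The principle that algebraic dependence reduces to multiplicative dependence goes back to Kolchin \cite{Kol}. Adamczewski--Bell--Delaygue \cite{ABD} proved it for power series satisfying Lucas congruences.

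\subsection{Implications}

An invertible pencil in $\PP^n$, $n\geq2$, is given by
\[
X_{A,\psi}\colon\ \sum_{i=0}^n\prod_{j=0}^nx_j^{a_{ij}}-d^T\psi\,x_0\cdots x_n=0,
\]
where $A=(a_{ij})$ is a nonsingular matrix and the sum defines a smooth hypersurface of degree $n+1$. The \emph{dual weights} $q_0,\dots,q_n$ are the coprime positive weights for which the polynomial with exponent matrix $A^T$ is homogeneous, and $d^T=\sum_i q_i$.

\begin{cor}\label{cor:inv}
Let $X_A$ and $X_B$ be invertible pencils, possibly of different dimensions. For suitable $C,\delta>0$, the following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $A$ and $B$ have the same dual weights, up to order.
\item In all but finitely many characteristics, $\#X_{A,\psi}(\F_q)\equiv\#X_{B,\psi}(\F_q)\pmod q$ for all $q$ and all $\psi\in\F_q$.
\item For some prime $p$, we have $\#X_{A,\psi}(\F_p)\equiv\#X_{B,\psi}(\F_p)\pmod p$ for more than $Cp^{1-\delta}$ values $\psi\in\F_p$.
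\end{enumerate}
\end{cor}

The implication (a)$\Rightarrow$(b) is from \cite{DKSSVW}; the new part is (c)$\Rightarrow$(a).

For the Dwork pencil $\Fsf_m\colon x_1^m+\dots+x_m^m=m\psi x_1\cdots x_m$ and $\psi\neq0$, one has the classical formula
\[
h_{\Fsf_m}(\psi)=\sum_{0\leq k<p/m}\frac{(mk)!}{k!^m}\,(m\psi)^{-mk}.
\]
These truncated hypergeometric sums are algebraically independent on $\F_p$, in the following sense.

\begin{cor}\label{cor:dwork}
The bound of Theorem~\textup{\ref{thm:B}(a)} holds for any finite set of Dwork pencils of distinct degrees $m\geq3$.
\end{cor}

\subsection{Plan of paper}

Section 2 relates Hasse invariants to $p$-curvature and puts the connections in a normal form. Section 3 contains the zero estimate. Section 4 constructs the auxiliary functions and proves the three theorems. Section 5 treats invertible pencils and discusses the limits of the results.

\section{Cohomological Setup}

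\subsection{The subspace generated by the holomorphic form}

Let $X$ be a maximally degenerate Calabi--Yau pencil. Let $\cH$ be its relative de Rham cohomology in degree $n$. Put $\partial=d/d\psi$, and write $\nabla$ for the Gauss--Manin derivative along $\partial$. Let $\cV\subseteq\cH$ be the subconnection generated by $\omega$, which has rank $D_X$. Let $V\subseteq R^nf_*\C$ be the corresponding local system.

\begin{lem}\label{lem:irr}
The local system $V$ has the following properties.
\begin{enumerate}[\upshape(a)]
\item It is irreducible on every finite cover of $U$, and $D_X\geq n+1$.
\item At any point where $N^n\neq0$, it is the only irreducible summand of $R^nf_*\C$ on which $N^n\neq0$.
\item It is defined over $\Q$, and the cup product is nondegenerate on it.
\end{enumerate}
\end{lem}

\begin{proof}
The local system $R^nf_*\C$ is semisimple, and its isotypic components are complex subvariations of Hodge structure \cite[1.12--1.13]{Del87}. Hence the Hodge line $F^n$ lies in a single component $V'$.

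Consider the limit mixed Hodge structure \cite{Sch} at a point where $N^n\neq0$. The map $N^n$ kills $W_{2n-1}$ and induces an isomorphism $\Gr^W_{2n}\to W_0$. The quotient $\Gr^W_{2n}$ has type $(n,n)$, so the limit of the line $F^n$ maps onto it. Therefore $N^n$ has rank one and is nonzero on $V'$. Rank one forces $V'$ to be irreducible, and forces $N^n$ to vanish on the other components. Thus $V=V'$. The same argument applies on any finite cover, which proves (a) and (b).

Property (b) characterizes $V$ and is preserved by automorphisms of $\C$, so $V$ is defined over $\Q$. By Poincar\'e duality $V^\vee$ is also a constituent of $R^nf_*\C$, and (b) gives $V^\vee\simeq V$. So $V$ is orthogonal to the other components, which proves (c).
\end{proof}

\subsection{Hasse invariants and $p$-curvature}

For large $p$, let $\cV_p\subseteq\cH_p$ be the reductions modulo $p$, regarded as vector spaces over $\F_p(\psi)$. Since $\partial^p=0$, the $p$-curvature is the linear map $\Psi=\nabla^p$. A linear form $y$ is \emph{horizontal} if $y\circ\nabla=\partial\circ y$.

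\begin{prop}\label{prop:hasse}
For large $p$ there is a horizontal linear form $y\colon\cV_p\to\F_p(\psi)$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item The function $h=y(\omega)$ is nonzero and regular on $U$. It vanishes exactly at the non-ordinary fibers, and it agrees with $h_X$ on $U(\F_p)$.
\item The poles of $h$ have order $O(p)$.
\item We have $\Psi^{n+1}=0$, and there is a nonzero $u\in\cV_p$ with $\Psi^n\xi=y(\xi)u$ for all $\xi\in\cV_p$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\eta$ be the generator of $R^nf_*\cO$ with $\langle\omega,\eta\rangle=1$. Define $h$ by the condition that Frobenius sends $\eta$ to $h\eta$. The congruence
\[
\#X_\psi(\F_p)\equiv\sum_j(-1)^j\operatorname{Tr}\bigl(\Frob\mid H^j(X_\psi,\cO)\bigr)\pmod p
\]
of \cite{Ful} shows that $h=h_X$ on $U(\F_p)$.

For (b), extend $f$ to a flat projective morphism $\bar f$ over $\PP^1_{\Z[1/N_0]}$, enlarging $N_0$. The sheaf $R^n\bar f_*\cO$ commutes with base change. Its quotient by torsion is a line bundle whose formation commutes with reduction modulo large $p$, and Frobenius acts $p$-linearly on that reduction. If $\eta$ has order $j$ at a boundary point, then $h$ has order at least $j(p-1)$ there.

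Next we use the conjugate filtration on $\cH_p$; see \cite[\S5]{Kat70} and \cite[\S2.3]{Kat72}. It is horizontal and has at most $n+1$ graded pieces, each with zero $p$-curvature. Its smallest step is spanned by a horizontal section $\epsilon$ whose image in $R^nf_*\cO$ is $h\eta$. Put $y(\xi)=\langle\xi,\epsilon\rangle$. Then $y$ is horizontal and $y(\omega)=h$. Moreover $\Psi^{n+1}=0$, and the image of $\Psi^n$ lies in the span of $\epsilon$. Since $\Psi$ is skew-adjoint for the cup product, it follows that
\[
\Psi^n\xi=\kappa\,y(\xi)\,\epsilon\qquad(\xi\in\cH_p)
\]
for some $\kappa\in\F_p(\psi)$.

We claim that $\Psi^n\neq0$ on $\cV_p$. Pass to a finite cover on which the monodromy at a maximally degenerate point is unipotent, and let $z$ be a local parameter there. In a basis of the canonical extension of $\cV$ \cite{Del70}, the derivative along $z\,d/dz$ is $z\,d/dz+B(z)$. Here $B$ is regular, $B(0)$ is nilpotent, and $B(0)^n\neq0$ by Lemma~\ref{lem:irr}. Modulo a large prime, the $p$-curvature along $z\,d/dz$ takes the value $B(0)^p-B(0)=-B(0)$ at $z=0$. It is a scalar multiple of $\Psi$, which proves the claim.

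Thus $u=\kappa\epsilon$ is a nonzero element of $\cV_p$, and $y$ is nonzero on $\cV_p$. Since $\cV_p$ is spanned by the $\nabla^j\omega$ and $y(\nabla^j\omega)=\partial^jh$, we get $h\neq0$.
\end{proof}

\subsection{A normal form}

Now let $X_1,\dots,X_r$ be maximally degenerate Calabi--Yau pencils over $U$. We attach a subscript $i$ to the objects above. The identity component of the Zariski closure of the monodromy on $\bigoplus_iV_i$ is semisimple \cite[4.2.9]{Del71}. Let $G$ be its simply connected cover and $\fg$ its Lie algebra. We give $G$ its split form over $\Z$ and fix a maximal torus and a Borel subgroup containing it.

From now on $V_i$ also denotes the corresponding representation of $G$. By Lemma~\ref{lem:irr} it is irreducible. Let $\lambda_i\neq0$ be its highest weight and $v_i$ a highest weight vector.

\begin{prop}\label{prop:normal}
There are a number field $K$, a smooth projective geometrically connected curve $S$ over $K$, and a nonconstant map $\psi\colon S\to\PP^1$ with the following properties. All local monodromies on $S$ are unipotent, and there are isomorphisms $\cV_i\otimes K(S)\simeq V_i\otimes K(S)$ under which
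\[
\nabla=\partial+\alpha,\qquad\omega_i=g_iv_i,
\]
with $\alpha\in\fg\otimes K(S)$ independent of $i$ and $g_i\in K(S)^\times$.
\end{prop}

\begin{proof}
We work over $\overline\Q(\psi)$ and make finite extensions freely; all data then descend to a number field. The connections have regular singularities and quasi-unipotent local monodromy. So we may assume that the local monodromies are unipotent, and that the differential Galois group is connected with Lie algebra $\fg$. After a further extension the Picard--Vessiot torsor has a point. Such a point gives isomorphisms under which $\nabla=\partial+\alpha$ \cite[Proposition 1.31]{vdPS}.

The connected monodromy group is normal in the generic Mumford--Tate group \cite[Theorem 1]{And}. Hence the Hodge decomposition at any complex point induces a grading of $\fg$. The nonnegative part of this grading is a parabolic subalgebra, and it preserves each of the lines $F^{n_i}=\C\omega_i$. These lines are therefore fixed by a common Borel subgroup. It follows that $([\omega_i])_i$ lies in the closed $G$-orbit of $([v_i])_i$ in $\prod_i\PP(V_i)$. After one more extension, a gauge transformation with values in $G$ moves the first point to the second. It preserves the shape of $\nabla$.
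\end{proof}

\begin{lem}\label{lem:weights}
The periods of $X_1,\dots,X_r$ are multiplicatively dependent if and only if $\lambda_1,\dots,\lambda_r$ are linearly dependent.
\end{lem}

\begin{proof}
Near a general point of $S(\C)$, let $\Phi$ be the $G$-valued solution of $\partial\Phi+\alpha\Phi=0$ that equals $1$ at that point. The periods of $X_i$ are the functions $g_i\gamma_i(\Phi^{-1}v_i)$ with $0\neq\gamma_i\in V_i^\vee$.

Suppose that $\sum m_i\lambda_i=0$. Let $\gamma_i$ be the coefficient of $v_i$ in the weight decomposition. Locally $\Phi^{-1}$ lies in the big cell; let $\tau$ be its torus component. Then $\varpi_i=g_i\lambda_i(\tau)$, so $\prod\varpi_i^{m_i}=\prod g_i^{m_i}$ is algebraic.

Conversely, suppose that $\prod\varpi_i^{m_i}$ is algebraic for some choice of the $\gamma_i$. Consider the nonzero rational function $\phi(x)=\prod\gamma_i(xv_i)^{m_i}$ on $G$. Then $\phi(\Phi^{-1})$ is invariant under a subgroup of finite index of the monodromy group. That subgroup is Zariski dense, so $\phi$ is constant. But $\phi$ transforms under right translation by the torus through the character $\sum m_i\lambda_i$, which must therefore vanish.
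\end{proof}

\section{A Zero Estimate}

We keep the pencils $X_1,\dots,X_r$. In order to homogenize polynomials later, we allow the list to contain, besides at least one actual pencil, a \emph{trivial pencil}. This is a formal symbol with $n_i=0$, $D_i=1$, $\lambda_i=0$ and $\omega_i=v_i=u_i=g_i=h_i=1$. Put
\[
\Delta=\sum_iD_i\geq2,\qquad\delta=\frac1{2\Delta}.
\]

\subsection{Reduction modulo $p$}

Spread out the data of Proposition~\ref{prop:normal}, and reduce them at a prime of $K$ above a large prime $p$. Write $\F=\overline\F_p$ and $E=\F(S)$. The derivation $\partial$ of $E$ has kernel $E^p$. Jacobson's formula shows that
\[
\Psi=(\partial+\alpha)^p\in\fg\otimes E,
\]
and that this element gives the $p$-curvature on every representation of $G$.

For an effective divisor $\Sigma$ on $S$ of degree $\sigma$, put $\cL(j)=H^0(S_\F,\cO(j\Sigma))$. We fix $\Sigma$ in characteristic zero. Its support is to contain the ramification points of $\psi$ and all points not above $U$. We take $\Sigma$ so large that, for all large $p$ and all $j\geq1$,
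\begin{equation}\label{eq:Sigma}
\begin{gathered}
\psi,\ g_i^{\pm1}\in\cL(1),\qquad\alpha\in\fg\otimes\cL(1),\qquad\partial\cL(j)\subseteq\cL(j+1),\\
y_i(V_i)\subseteq\cL(p),\qquad\sigma>2\operatorname{genus}(S).
\end{gathered}
\end{equation}
The condition on $y_i$ can be met by Proposition~\ref{prop:hasse}(b), because a basis of $V_i$ consists of fixed $K(S)$-linear combinations of the $\nabla^j\omega_i$. By Riemann--Roch, $\dim\cL(j)=j\sigma+1-\operatorname{genus}(S)$ for $j\geq1$. This lies between $j\sigma/2$ and $2j\sigma$.

\subsection{The ring of the flag variety}

For $a\in\Z_{\geq0}^r$ write
\[
|a|=\sum_i a_i,\qquad\lambda(a)=\sum_i a_i\lambda_i,\qquad n(a)=\sum_i a_in_i.
\]
Let $A_a=H^0(\lambda(a))$ be the space of sections of the line bundle of weight $\lambda(a)$ on the flag variety of $G$ over $\F$. Its dimension is given by Weyl's formula in every characteristic \cite[II.5.11]{Jan}. The ring $A=\bigoplus_aA_a$ is a domain, as is $A\otimes E$, and $\nabla=\partial+\alpha$ is a derivation of $A\otimes E$. The pieces with $|a|=1$ are the $V_i$.

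Put $A_k=\bigoplus_{|a|=k}A_a$ and $H(k)=\dim A_k$. In characteristic zero, $A$ is generated by $\Delta$ elements of degree one. So $H$ is eventually a nonconstant polynomial, and
\begin{equation}\label{eq:hilb}
H(k)\leq(k+1)^{\Delta-1},\qquad 0\leq H(k)-H(k-d)\ll\frac dk\,H(k)\quad(1\leq d\leq k).
\end{equation}

\begin{lem}\label{lem:ring}
Let $p$ be large. In total degree at most $\sqrt p$, the following hold.
\begin{enumerate}[\upshape(a)]
\item Each $A_a$ is a simple $\fg$-module, spanned by products of elements of the $V_i$. Moreover $A_a\simeq A_b$ only if $\lambda(a)=\lambda(b)$.
\item The forms $y_i$ extend to a multiplicative, horizontal, $E$-linear form $y$ on $A\otimes E$.
\item On $A_a\otimes E$, the kernel of $y$ is the kernel of the last nonzero power of $\Psi$.
\end{enumerate}
\end{lem}

\begin{proof}
The weights in question lie in the lowest alcove, so the $A_a$ are simple $G$-modules \cite[II.5.6]{Jan}. Their highest weights are restricted. Hence they remain simple over $\fg$, and those with distinct highest weights remain non-isomorphic \cite[II.3.10, II.3.15]{Jan}. The products span a nonzero submodule, which proves (a).

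Let $\xi=\xi_1\cdots\xi_{|a|}\in A_a\otimes E$, with $\xi_j\in V_{i(j)}\otimes E$. The operator $\Psi$ is a derivation. By Leibniz's rule and Proposition~\ref{prop:hasse}(c), we have $\Psi^{n(a)+1}\xi=0$ and
\[
\Psi^{n(a)}\xi=\mu_a\Bigl(\prod_jy_{i(j)}(\xi_j)\Bigr)u^a,\qquad\text{where }\mu_a=\frac{n(a)!}{\prod_in_i!^{a_i}},\quad u^a=\prod_iu_i^{a_i}.
\]
Here $\mu_a\neq0$ because $n(a)<p$, and $u^a\neq0$ because $A\otimes E$ is a domain. We may therefore define $y$ on all of $A_a\otimes E$ by $\Psi^{n(a)}\xi=\mu_a\,y(\xi)\,u^a$. This form is nonzero and multiplicative, and it is horizontal by Leibniz's rule.
\end{proof}

\subsection{Horizontal subspaces of the monodromy algebra}

We give $\fg\otimes E$ the connection $\partial+\operatorname{ad}\alpha$. In characteristic $p$ it has many horizontal subspaces. Those of small height, however, come from characteristic zero.

\begin{lem}\label{lem:gap}
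Let $p$ be large. Let $\fs\subseteq\fg\otimes E$ be a horizontal $E$-subspace that has Pl\"ucker coordinates in $\cL(j)$, where $(j+\dim\fg)\sigma<p$. If $\Psi\in\fs$, then $\fs=\fg\otimes E$.
\end{lem}

\begin{proof}
Let $\mathcal G$ be the canonical extension to $S$ of the adjoint connection in characteristic zero. It has logarithmic poles with nilpotent residues. By enlarging $\Sigma$ at the outset, we may assume that
\[
\fg\otimes\cO(-\Sigma)\subseteq\mathcal G\subseteq\fg\otimes\cO(\Sigma).
\]
These properties persist modulo large $p$.

Let $\mathcal S\subseteq\mathcal G$ be the subbundle with generic fiber $\fs$. The Pl\"ucker vector and the two inclusions give
\[
-(j+\dim\fg)\sigma\leq\deg\mathcal S\leq\sigma\dim\fg.
\]
The logarithmic connection preserves $\mathcal S$, and its residues on $\det\mathcal S$ are traces of nilpotent maps. The residue theorem therefore gives $\deg\mathcal S\equiv0\pmod p$. Hence $\deg\mathcal S=0$.

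Horizontal subbundles of $\mathcal G$ of degree zero are parametrized by a scheme of finite type over a localization of the ring of integers of $K$, namely a locally closed subscheme of a finite union of Quot schemes. In characteristic zero they correspond to subrepresentations of $\fg$, that is, to sums of simple factors. Remove these finitely many sections from the scheme. What remains has empty generic fiber, so it lies over finitely many primes. Thus, for large $p$, the subspace $\fs$ is a sum of simple factors of $\fg\otimes E$.

It remains to show that $\Psi$ has a nonzero component in each simple factor $\fg'$. In characteristic zero, $\fg'$ acts nontrivially on some $V_i$, and then it has no nonzero invariants in $V_i$. The same holds modulo large $p$. If the component of $\Psi$ in $\fg'$ were zero, then $\fg'$ would commute with $\Psi$ and preserve the line $\Psi^{n_i}(V_i\otimes E)=Eu_i$. Being perfect, $\fg'$ would kill this line, a contradiction.
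\end{proof}

\subsection{Nonvanishing}

Let $s$ be a new variable, killed by $\partial$ and by $\fg$. For $k\leq\sqrt p$, put
\[
W_k=A_k\otimes\F[s]_{<k},
\]
where the subscript bounds the degree. Define an $E$-linear map
\[
\ev\colon W_k\otimes E\to E,\qquad\xi s^j\longmapsto y(\xi)\,\psi^{pj}.
\]
Since $\partial(\psi^p)=0$, we have $\ev\circ\nabla=\partial\circ\ev$. By \eqref{eq:Sigma},
\begin{equation}\label{eq:evdeg}
\ev\bigl(W_k\otimes\cL(m)\bigr)\subseteq\cL(2kp)\qquad\text{for }m\leq p.
\end{equation}

The weights $\lambda_i$ are \emph{affinely independent} if $\lambda(a)\neq\lambda(b)$ whenever $a\neq b$ and $|a|=|b|$.

\begin{prop}\label{prop:zero}
Suppose that the $\lambda_i$ are affinely independent. There is $c_0\in(0,1)$ such that, for large $p$ and $1\leq k\leq c_0p^\delta$, the map $\ev$ is injective on $W_k\otimes\cL(k^2)$.
\end{prop}

\begin{proof}
Put $\rho=(k+1)^\Delta$, so that $\dim W_k\leq\rho$ and $k^2\leq\rho$. Choose $c_0$ so small that
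\begin{equation}\label{eq:small}
(2\rho^2+1)\,\sigma\dim\fg<p.
\end{equation}
Suppose that $Q\neq0$ and $\ev(Q)=0$. Let $M$ be the $E$-span of the vectors $Q_j=\nabla^jQ$ for $j\geq0$. Then $\ev(M)=0$. If $l=\dim M$, then $Q_0,\dots,Q_{l-1}$ is a basis of $M$, and its coordinates lie in $\cL(2\rho)$.

Consider the stabilizer
\[
\fs=\{x\in\fg\otimes E:\ xM\subseteq M\}.
\]
It is horizontal, because $\partial x+[\alpha,x]$ acts as the commutator $[\nabla,x]$. It contains $\Psi=\nabla^p$. It is cut out by the linear equations
\[
xQ_j\wedge Q_0\wedge\dots\wedge Q_{l-1}=0\qquad(0\leq j<l).
\]
Their coefficients are minors of size at most $\rho$, so they lie in $\cL(2\rho^2)$. Taking minors of a maximal independent set of these equations, we see that $\fs$ has Pl\"ucker coordinates in $\cL(2\rho^2\dim\fg)$. By \eqref{eq:small} and Lemma~\ref{lem:gap}, $\fs=\fg\otimes E$.

So $M$ is stable under both $\nabla$ and $\alpha$, hence under coordinatewise differentiation. Take the basis of $M$ in reduced echelon form. The derivative of a basis vector lies in $M$ and vanishes in every pivot position, so it is zero. The entries of the basis are therefore $p$th powers. They are also ratios of elements of $\cL(2\rho^2)$, so they have degree less than $p$. Hence they are constants.

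We have shown that $M=M_0\otimes E$ for a nonzero $\fg$-submodule $M_0\subseteq W_k$. By affine independence and Lemma~\ref{lem:ring}(a), the modules $A_a$ with $|a|=k$ are simple and pairwise non-isomorphic. By Schur's lemma, $M_0$ contains $A_a\otimes b(s)$ for some $a$ and some nonzero $b\in\F[s]$. But
\[
\ev\Bigl(b(s)\prod_iv_i^{a_i}\Bigr)=b(\psi^p)\prod_i(h_i/g_i)^{a_i}\neq0,
\]
which contradicts $\ev(M)=0$.
\end{proof}

\section{Proof of the main result}

In each upper bound below we may assume that $p$ is large, since finitely many primes can be absorbed into the constant.

\subsection{The auxiliary function}

\begin{prop}\label{prop:count}
Suppose that the $\lambda_i$ are affinely independent. Let $P\in\F[\psi,x_1,\dots,x_r]$ be nonzero, homogeneous of degree $d\geq1$ in the $x_i$, and of degree at most $d$ in $\psi$. Then
\[
\#\{\psi\in U(\F_p):\ P(\psi,h_1(\psi),\dots,h_r(\psi))=0\}\leq C\,d\,p^{1-\delta}.
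\]
\end{prop}

\begin{proof}
Let $k=\lfloor c_0p^\delta\rfloor$ and $m=\lfloor c_1k^2/d\rfloor$, where the constant $c_1\in(0,1)$ is chosen below. If $d>c_1k/2$, the trivial bound $p$ suffices. So we assume $d\leq c_1k/2$, and then
\[
2d\leq k\leq m\leq k^2<p.
\]
Put $\Pi=P(\psi,\omega_1,\dots,\omega_r)\in A_d\otimes\cL(2d)$. This element is nonzero, because distinct monomials in the $\omega_i$ lie in distinct summands $A_a\otimes E$. Also $y(\Pi)=P(\psi,h_1,\dots,h_r)$.

For $Q\in W_k\otimes\cL(m)$ and $0\leq j<m$, the element $(\nabla^jQ)|_{s=\psi}$ lies in $A_k\otimes\cL(3m)$. We impose the $\F$-linear conditions
\begin{equation}\label{eq:cond}
(\nabla^jQ)|_{s=\psi}\in\Pi\cdot\bigl(A_{k-d}\otimes\cL(3m-2d)\bigr)\qquad(0\leq j<m).
\end{equation}
Multiplication by $\Pi$ is injective. By \eqref{eq:hilb} and $m\geq k$, the right side of \eqref{eq:cond} has codimension at most
\[
6m\sigma\bigl(H(k)-H(k-d)\bigr)+2d\sigma H(k)\leq c_2\,\frac{dm}{k}\,H(k),
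\]
where $c_2$ depends only on the pencils. So there are at most
\[
c_2\,\frac{dm^2}{k}\,H(k)\leq c_1c_2\,kmH(k)
\]
conditions, while there are at least $kmH(k)/2$ unknowns. Choosing $c_1c_2<1/2$, we find a nonzero solution $Q$. By Proposition~\ref{prop:zero} and \eqref{eq:evdeg}, $\ev(Q)$ is a nonzero element of $\cL(2kp)$.

Let $\psi_0\in U(\F_p)$ be one of the values to be counted. Discarding at most $\sigma$ values, we may choose a point $z\in S(\F)$ above $\psi_0$ and outside $\Sigma$. The functions $\psi^p$ and $\psi$ take the same value at $z$, and $y(\Pi)$ vanishes there. Hence \eqref{eq:cond} gives
\[
\bigl(\partial^j\ev(Q)\bigr)(z)=\ev(\nabla^jQ)(z)=y\bigl((\nabla^jQ)|_{s=\psi}\bigr)(z)=0\qquad(0\leq j<m).
\]
Since $\psi-\psi_0$ is a local parameter at $z$ and $m<p$, the function $\ev(Q)$ vanishes to order at least $m$ at $z$. The number of values is therefore at most
\[
\sigma+\frac{2kp\sigma}{m}\ll\frac{dp}{k}\ll d\,p^{1-\delta}.\qedhere
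\]
\end{proof}

\subsection{Common factors}

\begin{prop}\label{prop:factor}
Let $X$ and $Y$ be maximally degenerate Calabi--Yau pencils over $U$ with $\lambda_X=\lambda_Y$. Then all conclusions of Theorem~\textup{\ref{thm:A}} hold.
\end{prop}

\begin{proof}
The local systems $V_X$ and $V_Y$ become isomorphic on a finite cover, so $D_X=D_Y$. The dimension of the fibers is the largest $j$ such that $N^j\neq0$ on $V$ at some point. It is therefore the same number $n$ for both pencils.

By Lemma~\ref{lem:irr}(c), we may regard $V_X$ and $V_Y$ as subspaces of $2$-adic cohomology. The arithmetic fundamental group $\pi_1(U)$ normalizes the geometric one and permutes its inertia subgroups. By Lemma~\ref{lem:irr}(b), it preserves $V_X$ and $V_Y$. It acts on the line $\Hom_\fg(V_X,V_Y)$ through a character $\chi$, and
\[
V_Y\simeq V_X\otimes\chi.
\]
On each of $V_X$ and $V_Y$, the $\fg$-invariant bilinear forms make up a line, spanned by the cup product with values in $\Q_2(-n)$. Comparing the action of $\pi_1(U)$ on these two lines gives $\chi^2=1$.

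Over $\C$, a nonzero element of $\Hom_\fg(V_X,V_Y)$ is a multivalued horizontal isomorphism with monodromy $\chi$. By Proposition~\ref{prop:normal}, it sends $\omega_X$ to $w^{-1}\omega_Y$ for an algebraic function $w$. So the periods of $Y$ are $w$ times those of $X$. The function $w$ has monodromy $\chi$ and has no zeros or poles on $U$, so $w^2\in\cO(U_\C)^\times$.

Comparing the coefficients of $\partial^{D_X-1}$ in the two monic Picard--Fuchs operators shows that $\partial w/w\in\Q(\psi)$. Hence $w^2$ is a constant multiple of some $g\in\cO(U)^\times$, which proves (a).

The Kummer character of $\sqrt g$ agrees with $\chi$ on the geometric fundamental group. After multiplying $g$ by a rational number, it equals $\chi$. Outside finitely many characteristics, all these representations come from lisse sheaves on the model of $U$. For $\psi\in U(\F_q)$, the polynomial $\det(1-T\Frob_\psi\mid V_X)\in\Q_2[T]$ has degree $D_X$. It divides both $P_{X_\psi}(T)$ and $P_{Y_\psi}(\chi_q(g(\psi))T)$. The greatest common divisor of these two polynomials is defined over $\Q$, which proves (b).
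\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:A}}]
The congruence says that $(-1)^{n_X}h_X(\psi)-(-1)^{n_Y}h_Y(\psi)=0$. If $\lambda_X\neq\lambda_Y$, the two weights are affinely independent. Proposition~\ref{prop:count} with $d=1$ then bounds the number of solutions by $Cp^{1-\delta}$ for every $p$. So the hypothesis forces $\lambda_X=\lambda_Y$, and Proposition~\ref{prop:factor} applies.
\end{proof}

\subsection{Algebraic relations}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:B}}]
In case (a), Lemma~\ref{lem:weights} shows that $0,\lambda_1,\dots,\lambda_r$ are affinely independent. Adjoin the trivial pencil, use its variable to make $P$ homogeneous of degree $d$ in the $x_i$, and apply Proposition~\ref{prop:count}.

In case (b), fix $a\neq b$ with $\lambda(a)=\lambda(b)$. Identify the $G$-modules $A_a$ and $A_b$ so that the highest weight vectors $v^a$ and $v^b$ correspond. By Lemma~\ref{lem:ring}(c), the two resulting forms $y$ have the same kernel. They are horizontal, so their ratio is $\phi^p$ for some $\phi\in E^\times$. Evaluating at the highest weight vector gives, in multi-index notation,
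\[
h^{a-b}=g^{a-b}\phi^p.
\]
By \eqref{eq:Sigma}, the degree of $\phi$ is bounded independently of $p$.

Let $\Gamma_1,\Gamma_2\in\F(\psi)[Z]$ be the characteristic polynomials of $g^{a-b}$ and $\phi$ for the extension $E/\F(\psi)$. Let $\Gamma_2^*$ be obtained from $\Gamma_2$ by raising the constants in $\F$ to the $p$th power. Let $\Gamma$ be the monic polynomial whose roots are the products of a root of $\Gamma_1$ and a root of $\Gamma_2^*$. Its degree, and the degrees of its coefficients, are bounded independently of $p$.

Apart from boundedly many exceptions, if $z\in S(\F)$ lies above $\psi_0\in\F_p$, then $\phi(z)^p$ is a root of $\Gamma_2^*(\psi_0,Z)$. So $h^{a-b}(\psi_0)$ is a root of $\Gamma(\psi_0,Z)$ whenever $h^b(\psi_0)\neq0$. Now clear denominators in $\Gamma(\psi,x^{a-b})$, and multiply by $x^b$ and by $\psi-\psi_0$ for each exceptional $\psi_0$. The result is nonzero because $a\neq b$, and it is the required polynomial.
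\end{proof}

\subsection{Non-ordinary fibers}

Here the second Hasse invariant takes the place of the equation $\psi^p=\psi$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:C}}]
Suppose that $\fg=\fg_X\oplus\fg_Y$. Then $\lambda_X\neq\lambda_Y$ and $A_{(l,l)}=A_{(l,0)}\otimes A_{(0,l)}$. Take $l=\lfloor c_0p^\delta/2\rfloor$, and put
\[
J=v_XA_{(l-1,l)}+v_YA_{(l,l-1)}\subseteq A_{(l,l)}.
\]
The quotient by $J$ is the tensor product of $A_{(l,0)}/v_XA_{(l-1,0)}$ and $A_{(0,l)}/v_YA_{(0,l-1)}$. Apply \eqref{eq:hilb} to each pencil separately. It shows that this quotient has dimension at most $c_3l^{-2}\dim A_{(l,l)}$, for some constant $c_3\geq1$.

Let $m=\lfloor l^2/(9c_3)\rfloor$. We look for $Q\in A_{(l,l)}\otimes\cL(m)$ with $\nabla^jQ\in J\otimes\cL(2m)$ for $0\leq j<m$. The number of conditions is at most
\[
4c_3\sigma m^2l^{-2}\dim A_{(l,l)}<\tfrac12\sigma m\dim A_{(l,l)},
\]
so there is a nonzero solution. By Proposition~\ref{prop:zero} with $k=2l$, the function $\ev(Q)$ is a nonzero element of $\cL(4lp)$.

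At a common zero of the two Hasse invariants outside $\Sigma$, all functions in $y(J)$ vanish. So $\ev(Q)$ vanishes there to order at least $m$. There are thus at most $\sigma+4lp\sigma/m\ll p^{1-\delta}$ common non-ordinary parameters. This proves the first assertion.

Now suppose that $\fg_X$ and $\fg_Y$ are full symplectic algebras and that $\fg\neq\fg_X\oplus\fg_Y$. By Goursat's lemma, $\fg$ is the graph of an isomorphism between them. Every automorphism of a symplectic algebra is inner, so $\lambda_X=\lambda_Y$. Proposition~\ref{prop:factor} finishes the proof.
\end{proof}

\section{Invertible Pencils}

\subsection{Recovering the dual weights}

Let $X_A\subseteq\PP^n$ be an invertible pencil, and write $d=d^T$. Define disjoint multisets $\boldsymbol\alpha,\boldsymbol\beta$ in $[0,1)$ by
\begin{equation}\label{eq:ab}
\frac{x^d-1}{\prod_{i=0}^n(x^{q_i}-1)}=\frac{\prod_{a\in\boldsymbol\alpha}(x-e^{2\pi\sqrt{-1}a})}{\prod_{b\in\boldsymbol\beta}(x-e^{2\pi\sqrt{-1}b})}.
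\end{equation}
Put $\theta=\psi\partial$. By a theorem of G\"ahrs \cite{Gah}, recalled in \cite[\S4.1]{DKSSVW}, the Picard--Fuchs operator of a suitable rational multiple of $\omega$ is
\begin{equation}\label{eq:PF}
c\,\psi^d\prod_{b\in\boldsymbol\beta}(\theta+db)-\prod_{a\in\boldsymbol\alpha}(\theta-da),\qquad c=\prod_iq_i^{q_i}.
\end{equation}
This is the pullback of an irreducible hypergeometric operator along $z=c^{-1}\psi^{-d}$. For such an operator, the monodromy at $z=0$ has one Jordan block for each eigenvalue, and the monodromy at $z=1$ is a pseudoreflection \cite{BH}.

The element $0$ occurs $n$ times in $\boldsymbol\beta$, so $N^{n-1}\neq0$ at $\psi=\infty$. The fibers have dimension $n-1$, so the pencil is maximally degenerate.

\begin{proof}[Proof of Corollary~\textup{\ref{cor:inv}}]
The implication (a)$\Rightarrow$(b) is proved in \cite[\S4.5]{DKSSVW}, and (b)$\Rightarrow$(c) follows on taking $p$ large.

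Assume (c). There are boundedly many singular fibers, so Theorem~\ref{thm:A} applies once $C$ is large enough. Thus the solutions of the two operators \eqref{eq:PF} differ by the square root of a rational function. Such a factor multiplies each local monodromy by a scalar, and translates the exponents at each point by a constant. We show that the dual weights can be read off despite this ambiguity.

The finite points with nonscalar monodromy are the $d$ roots of $c\psi^d=1$, since the fiber at $\psi=0$ is smooth. This determines $d$. The exponents at $\infty$ are $d\boldsymbol\beta$, and the least element of $\boldsymbol\beta$ is $0$. This determines $\boldsymbol\beta$. The exponents at $0$ are $d\boldsymbol\alpha$, and $\boldsymbol\alpha$ is symmetric about $1/2$. This determines $\boldsymbol\alpha$. Finally, the polynomials $x^j-1$ for $j\geq1$ are multiplicatively independent, so \eqref{eq:ab} determines the multiset of the $q_i$.
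\end{proof}

\begin{exm}
Of the ten invertible pencils of quartic K3 surfaces, five have dual weights $(1,1,1,1)$, two have dual weights $(4,2,3,3)$, and the other three have three further sets of dual weights \cite[\S5.1]{DKSSVW}. For any one sufficiently large prime $p$, sorting the ten pencils by their point counts modulo $p$ gives exactly these five classes.
\end{exm}

\subsection{Dwork pencils}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:dwork}}]
The monodromy algebra of $\Fsf_m$ is $\mathfrak{sp}_{m-1}$ for odd $m$ and $\mathfrak{so}_{m-1}$ for even $m$ \cite{BH,Kat09}. It is simple, so each pencil corresponds to one simple factor of the joint algebra $\fg$.

These algebras are pairwise non-isomorphic, except for the pairs of degrees $(3,4)$ and $(5,6)$. For $m=3,5$, the monodromy at a primitive $m$th root of unity is a transvection for $\Fsf_m$ and is trivial for $\Fsf_{m+1}$. So different pencils correspond to different factors in these cases too. The highest weights are therefore linearly independent, and we conclude by Lemma~\ref{lem:weights} and Theorem~\ref{thm:B}(a).
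\end{proof}

\subsection{Discussion}

We do not claim that the exponents are optimal, and we have not made the constants $C$ explicit. No value $\delta>1/2$ is possible in general, as the following example shows.

Take the Legendre pencil $E_\psi$ and the pencil of Kummer surfaces of $E_\psi\times E_\psi$. Their point counts are congruent whenever $E_\psi$ is supersingular. For primes $p\equiv3\pmod4$ with $p>3$, the number of such $\psi\in\F_p$ is three times the class number of $\Q(\sqrt{-p})$ \cite{AT}. By Siegel's theorem, this is $\gg_\varepsilon p^{1/2-\varepsilon}$. It would be interesting to know whether $p^{1/2+\varepsilon}$ fibers always suffice in Theorem~\ref{thm:A}.

\end{document}
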